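\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[The critical exponent in parabolic dead-core problems]{Sharp regularity and the critical absorption exponent in $p$-parabolic dead-core problems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35B53, 35B65, 35K65, 35K67, 35R35}
\keywords{Parabolic $p$-Laplacian, dead cores, sharp growth estimates, Liouville theorems}

\begin{abstract}
We study non-negative solutions of $\Delta_pu-u_t=\lambda_0u_+^q$, with $p>\max\{1,\frac{2N}{N+2}\}$ and $\lambda_0$ bounded and measurable. We identify a threshold $q_*(N,p)>0$ such that, for $0\le q<q_*$, solutions vanish on the free boundary with the optimal order $\frac{p}{p-1-q}$ and satisfy $|\nabla u|^p\le Cu^{1+q}$. Nothing is assumed about $u_t$. For $p\le2$ we prove $q_*=p-1$, so the whole range of strong absorption is covered. For $p>2$ we prove $0<q_*\le\frac1{p-1}$, with equality when $N=1$. Above $q_*$ no uniform estimate of this order holds, even for solutions that increase in time, and the optimal order is that of an ancient solution of the homogeneous equation. This extends a theorem of da Silva, Ochoa and Silva, and corrects its range of validity.
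\end{abstract}

\maketitle

\section{Introduction}

A reactant that diffuses through a catalyst may be used up completely in part of the domain, if the rate of consumption decays slowly enough at low concentration. The exhausted region is called the \textit{dead core}. A standard model is
\begin{equation}\label{eq}
\Delta_pu-u_t=\lambda_0(x,t)\,u_+^q\quad\text{in}\quad\Omega_T:=\Omega\times(0,T),\qquad\Omega\subset\R^N,
\end{equation}
where $u\ge0$ and $u_+^0:=\chi_{\{u>0\}}$. Our standing assumptions are
\[
p>\max\Big\{1,\frac{2N}{N+2}\Big\},\qquad 0\le q<\min\{1,p-1\},\qquad \lambda_0\text{ measurable},\quad|\lambda_0|\le\mathfrak M .
\]
We ask how fast $u$ can grow away from the free boundary $\partial\{u>0\}\cap\Omega_T$. Set
\[
\alpha_0:=\frac{p}{p-1-q},\qquad \theta(\alpha):=p+\alpha(2-p),\qquad p':=\frac p{p-1}.
\]
The scaling $r^{-\alpha}u(rx,r^{\theta(\alpha)}t)$ preserves the bounds on $\lambda_0$ when $\alpha=\alpha_0$. The stationary solutions $c\,(x_1)_+^{\alpha_0}$ show that no order of vanishing above $\alpha_0$ can be expected.

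For $p=2$ and constant $\lambda_0$, the order $\alpha_0$ was obtained by Choe and Weiss \cite{CW}. Following Shahgholian's work on $q=0$ \cite{Sh}, da Silva, Ochoa and Silva \cite[Theorem 1.2]{dSOS} stated it for all $p\ge2$ and $0\le q<1$, under the hypothesis $u_t\ge0$. They left the case $p<2$ open. Wang, da Silva and Jiang \cite{WSJ} treat a degenerate fully nonlinear analogue under the stronger hypothesis $0\le u_t\le A_0u^q$. Kim and Urbano \cite{KU} need no hypothesis on $u_t$, but they consider $-1<q<0$. There $\alpha_0<p'$, and the estimates of Lee, Lian, Yun and Zhang \cite{LLYZ} for the homogeneous equation suffice. For $q>0$ and $p>2$ one has $\alpha_0>p'$, and interior regularity alone cannot give the answer, because $t+c|x|^{p'}$ solves
\begin{equation}\label{hom}
v_t=\Delta_pv
\end{equation}
for a suitable $c>0$.

The answer depends instead on the \emph{non-negative} solutions of \eqref{hom}. For $\alpha\ge1$ with $\theta(\alpha)>0$, let $\A_\alpha$ be the set of solutions of \eqref{hom} in $\R^N\times(-\infty,0]$ such that $v(0,0)=0$ and, for some $C$,
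\begin{equation}\label{order}
0\le v(x,t)\le C\big(1+|x|+|t|^{1/\theta(\alpha)}\big)^\alpha .
\end{equation}
These sets increase with $\alpha$. With $\inf\emptyset=\infty$, define
\[
\alpha_*(N,p):=\inf\{\alpha:\ \A_\alpha\ne\{0\}\},\qquad q_*(N,p):=p-1-\frac p{\alpha_*}.
\]
Thus $q<q_*$ exactly when $\alpha_0<\alpha_*$. Our main result consists of the next two theorems.

\begin{theorem}[{\bf Sharp regularity along the free boundary}]\label{T1}
Let $u$ be a bounded non-negative weak solution of \eqref{eq}, and let $\mathrm K\Subset\Omega_T$. Let $1<\alpha\le\alpha_0$ and $\alpha<\alpha_*$. Then, for all $(x_0,t_0)\in\mathrm K$ and $(x,t)\in\Omega_T$,
\begin{gather}
u(x,t)\le\mathfrak C\Big[u(x_0,t_0)+\big(|x-x_0|+|t-t_0|^{1/\theta(\alpha)}\big)^\alpha\Big],\label{growth}\\
|\nabla u(x_0,t_0)|\le\mathfrak C\,u(x_0,t_0)^{1-1/\alpha}.\label{grad}
\end{gather}
The constant depends only on $N,p,q,\alpha,\mathfrak M$, $\|u\|_{L^\infty(\Omega_T)}$ and $\dist(\mathrm K,\partial\Omega_T)$. In particular, if $q<q_*$, both estimates hold with the optimal exponent $\alpha=\frac p{p-1-q}$.
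\end{theorem}

\begin{theorem}[{\bf The critical exponent}]\label{T2}\leavevmode
\begin{enumerate}
\item[(a)] If $\max\{1,\frac{2N}{N+2}\}<p\le2$, then $\alpha_*=\infty$, that is, $q_*=p-1$.
\item[(b)] If $p>2$, then $p'<\alpha_*\le\frac{p-1}{p-2}$, that is, $0<q_*\le\frac1{p-1}$. Moreover,
\begin{equation}\label{explicit}
q_*\ge\frac{4(p-1)-(N-1)(p-2)^2}{4(p-1)^2+(N-1)(p-2)^2}.
\end{equation}
Hence $q_*(1,p)=\frac1{p-1}$, and $q_*(N,p)\to1$ as $p\downarrow2$.
\end{enumerate}
\end{theorem}

Compared with \cite{dSOS}, monotonicity in time and the lower bound on $\lambda_0$ are removed, singular equations are included, and the estimates hold around every point, on the free boundary or not. Part (a) reaches below the value $p=\frac{2N}{N+1}$ at which the intrinsic Harnack inequality breaks down, and it covers all $p\in(1,2]$ when $N\le2$.

For $p>2$ the restriction by $\alpha_*$ is necessary, and monotonicity in time does not remove it.

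\begin{theorem}[{\bf Optimality}]\label{T3}
Let $p>2$ and $0<q<1$.
\begin{enumerate}
\item[(a)] For each $r\in(0,\frac12)$ there are a constant $\lambda_0\in(0,1]$, a solution $0\le u\le1$ of \eqref{eq} in $B_1\times(-1,1)$ with $u_t\ge0$, and a free boundary point $(x_0,0)$ with $|x_0|\le r$, such that
\[
\sup_{B_r(x_0)}u(\cdot,0)\ge\tfrac12r^{\alpha_*}.
\]
\item[(b)] If $q\ge\frac1{p-1}$, there is a bounded solution $u\ge0$ of \eqref{eq} near the origin, with $\frac12\le\lambda_0\le\frac32$ and $u_t\ge0$, such that
\[
u(0,0)=0\qquad\text{and}\qquad\lim_{r\downarrow0}r^{-\alpha_0}u(re_1,0)=\infty .
\]
If $q>\frac1{p-1}$, one can take $\lambda_0\equiv1$.
\end{enumerate}
\end{theorem}

Consequently, for every $q$, the supremum of the exponents for which \eqref{growth} holds with a constant as in Theorem \ref{T1} is
\[
\min\Big\{\frac p{p-1-q},\ \alpha_*(N,p)\Big\},
\]
whether or not one assumes $u_t\ge0$. For $N=1$, the estimate of order $\alpha_0$ holds if and only if $q<\min\{p-1,\frac1{p-1}\}$.

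Theorem \ref{T3}(b) shows that \cite[Theorem 1.2]{dSOS} is false as stated when $p>2$ and $q\ge\frac1{p-1}$. The gap is in the proof of \cite[Lemma 3.1]{dSOS}, where a blow-up limit is claimed to be stationary. The lower bound used there for the intrinsic distance between nested cylinders omits the lateral boundary, and the limit can be a travelling wave. The line $q(p-1)=1$ is already known to be critical for one-dimensional interfaces; see Abdulla and Jeli \cite{AJ}.

Theorem \ref{T1} follows from a blow-up argument of the kind used in \cite{Sh,dSOS}. Most of the work lies in Theorem \ref{T2}. For $p<2$ we localize a Rayleigh quotient whose global monotonicity goes back to Berryman and Holland \cite{BH}; see also \cite{SS}. The localization costs only a logarithm. For $p>2$ the key point is the \emph{strict} inequality $\alpha_*>p'$. It takes us past the exponent $p'$ of \cite{LLYZ,KU} and of Zani's Phragm\'en--Lindel\"of theorem \cite{Z}. We prove it by showing that any global bound for $v_t$ improves by a fixed factor. Here we borrow from \cite{LLYZ} the device of adding a power of the gradient to the time derivative. The bound \eqref{explicit} comes from a local version of a Bernstein estimate of Bartier and Lauren\c cot \cite{BL}.

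Some questions remain open. For $N\ge2$ and $p>2$ we do not compute $q_*$, and we do not decide whether the order $\alpha_0$ itself is reached at $q=q_*$. A natural candidate for $\alpha_*$ is the anomalous exponent of the focusing solutions of Gil and V\'azquez \cite{GV}. We do not treat $p\le\frac{2N}{N+2}$.

Section \ref{S2} collects the tools. Theorem \ref{T1} is proved in Section \ref{S3}, and Section \ref{S4} draws consequences for the free boundary. Section \ref{S5}, which relies only on Section \ref{S2}, proves Theorem \ref{T2}. The examples of Theorem \ref{T3} are built in Section \ref{S6}.

\section{Preliminaries}\label{S2}

Once $\alpha$ is fixed, we write $\theta=\theta(\alpha)$ and, for $z_0=(x_0,t_0)$,
\[
Q_r(z_0):=B_r(x_0)\times(t_0-r^\theta,t_0+r^\theta),\qquad Q_r^-(z_0):=B_r(x_0)\times(t_0-r^\theta,t_0].
\]
The center is dropped when it is the origin, and $\partial_p$ denotes the parabolic boundary. Matrices carry the Frobenius norm.

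\begin{definition}[{\bf Weak solutions}]
A weak solution of $\Delta_pu-u_t=f$ is a function in $C_{\rm loc}(L^2_{\rm loc})\cap L^p_{\rm loc}(W^{1,p}_{\rm loc})$ that satisfies the equation in distributions. We denote by $\mathfrak J$ the family of weak solutions of \eqref{eq} in $Q_1$ with $0\le u\le1$ and $|\lambda_0|\le1$.
\end{definition}

Test functions that depend on the solution are justified, as usual, by Steklov averages. The next three lemmas are known.

\begin{lemma}[{\bf Interior regularity} {\cite[Chapters III, IV, VIII, IX]{DB}, \cite{M}}]\label{reg}
Let $\Delta_pu-u_t=f$ in $B_1\times(-1,0)$, with $|u|+|f|\le K$. For $r<1$, both $u$ and $\nabla u$ are H\"older continuous in $B_r\times(-r,0]$, with exponent and norms controlled by $N,p,K,r$.
\end{lemma}

Hence a locally bounded sequence of solutions whose right-hand sides tend to zero locally uniformly has a subsequence that converges locally uniformly, together with its gradients, to a solution $v$ of \eqref{hom}. By Schauder theory, $v$ is smooth in $\{\nabla v\ne0\}$, up to the final time.

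\begin{lemma}[{\bf Comparison and solvability} {\cite{DB,L}}]\label{cp}
Let $\lambda\ge0$ be constant and $0<q<1$. A weak subsolution and a weak supersolution of $\Delta_pu-u_t=\lambda u_+^q$ in a bounded cylinder, continuous up to the boundary and ordered on the parabolic boundary, are ordered inside. For $p>2$, the Cauchy--Dirichlet problem in $B_1\times(t_1,t_2)$ with Lipschitz data has a solution that is continuous up to the boundary.
\end{lemma}

For $p>2$ we also use the regularized equation
\begin{equation}\label{eps}
v_t=\dv\big((\varepsilon^2+|\nabla v|^2)^{\frac{p-2}2}\nabla v\big),\qquad0<\varepsilon<1 .
\end{equation}

\begin{lemma}[{\bf Regularization} {\cite{IJS}, \cite[Lemma 3.1]{LLYZ}}]\label{approx}
Let $p>2$.
\begin{enumerate}
\item[(i)] A solution of \eqref{hom} that is continuous on $\overline{B_R}\times[-T,0]$ is the uniform limit, as $\varepsilon\to0$, of solutions of \eqref{eps} that are smooth in $B_R\times(-T,0]$.
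\item[(ii)] If $v$ is a smooth solution of \eqref{eps} in $Q_1^-$ with $|v|\le K$, then a H\"older norm of $\nabla v$ and the supremum of $|v_t|$ in $B_{1/2}\times(-\frac14,0]$ are bounded in terms of $N,p,K$ only.
\end{enumerate}
\end{lemma}

These references work with viscosity solutions of \eqref{hom}, which coincide with weak solutions \cite{JLM}. We need two further facts. First, if $1<p<2$, solutions of \eqref{hom} satisfy $v_t\in L^2_{\rm loc}$ \cite{DPZZ}. Second, by the elliptic Harnack inequality \cite{Se} and scaling, there is $C_0=C_0(N,p)$ such that
\begin{equation}\label{harnack}
h\ge0,\quad|\Delta_ph|\le1\ \text{ in }\R^N\qquad\Longrightarrow\qquad h(x)\le C_0\big(h(0)+|x|^{p'}\big).
\end{equation}
In particular, a non-negative entire $p$-harmonic function with a zero vanishes identically.

Part (ii) of the next lemma uses the scaling argument of B\'enilan and Crandall \cite{BC}.

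\begin{lemma}\label{mono}
Let $p\ge2$ and $T\ge0$, and let $v$ solve \eqref{hom} and satisfy \eqref{order} in $\R^N\times(-\infty,T]$.
\begin{enumerate}
\item[(i)] If $v(\cdot,0)\equiv0$, then $v\equiv0$ for $0\le t\le T$.
\item[(ii)] If $p>2$, then $v$ is non-decreasing in time.
\end{enumerate}
\end{lemma}

\begin{proof}
Lemma \ref{reg}, applied to $R^{-\alpha}v(Rx,T+R^\theta t)$, gives $|\nabla v|\le C(1+|x|)^{\alpha-1}$ on bounded time intervals. Since $(\alpha-1)(p-2)=2-\theta<2$, we have $|\nabla v|^{p-2}\le C(1+|x|^2)$ there.

Let $v_1,v_2$ be solutions in a strip with these bounds. Put $w=(v_1-v_2)_+$ and $\phi=(1+|x|^2)^{-k}$, with $k$ so large that all integrals below converge. Testing the difference of the equations with $w\phi^2$ and using Young's inequality, we get
\[
\frac d{dt}\int w^2\phi^2\le C\int(|\nabla v_1|+|\nabla v_2|)^{p-2}w^2|\nabla\phi|^2\le C\int w^2\phi^2 .
\]
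So the inequality $v_1\le v_2$ persists in time, which proves (i).

For (ii), let $s<t<t'\le T$ and $\mu^{p-2}=\frac{t'-s}{t-s}>1$. The solution $\mu v(x,s+\mu^{p-2}(\tau-s))$ lies above $v(x,\tau)$ at $\tau=s$, hence at $\tau=t$. Thus $v(x,t)\le\mu v(x,t')$, and $\mu\to1$ as $s\to-\infty$.
\end{proof}

\section{Sharp regularity estimates}\label{S3}

In this section $1<\alpha\le\alpha_0$ and $\alpha<\alpha_*$. The first condition gives $\theta>0$ and $p-\alpha(p-1-q)\ge0$.

\begin{lemma}\label{iter}
There is $\kappa=\kappa(N,p,q,\alpha)\in(0,1)$ such that, for all $u\in\mathfrak J$ and $0<r\le1$,
\[
u(0,0)\le\kappa r^\alpha\qquad\Longrightarrow\qquad\sup_{(x,t)\in Q_r}u(\kappa x,\kappa^pt)\le r^\alpha .
\]
\end{lemma}

\begin{proof}
Suppose that the implication fails for $\kappa_k\to0$, functions $u_k\in\mathfrak J$ and radii $\rho_k$. Put $w_k(x,t)=u_k(\kappa_kx,\kappa_k^pt)$, and let $r_k\ge\rho_k$ be the largest $r\le1$ with $\sup_{Q_r}w_k\ge r^\alpha$. Since $w_k$ is continuous and $w_k\le1$, equality holds at $r_k$. The functions
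\[
v_k(x,t):=r_k^{-\alpha}w_k(r_kx,r_k^\theta t)
\]
are defined on sets that exhaust $\R^{N+1}$. They satisfy $v_k(0,0)\le\kappa_k$ and $\sup_{Q_1}v_k=1$. For $R\ge1$ we have $0\le v_k\le R^\alpha$ in $Q_R$, wherever $v_k$ is defined. This follows from the maximality of $r_k$ if $Rr_k\le1$, and from $u_k\le1$ otherwise. Finally,
\[
|\Delta_pv_k-\partial_tv_k|\le\kappa_k^p\,r_k^{\,p-\alpha(p-1-q)}(v_k)_+^q\le\kappa_k^p(v_k)_+^q .
\]

By Lemma \ref{reg}, a subsequence converges locally uniformly to a solution $v$ of \eqref{hom} in $\R^{N+1}$. It satisfies \eqref{order}, $v(0,0)=0$ and $\sup_{Q_1}v=1$. Since $\alpha<\alpha_*$, it vanishes for $t\le0$. It then vanishes for $t>0$ too, by Lemma \ref{mono}(i) if $p\ge2$ and by Theorem \ref{Lsing} below if $p<2$. This is a contradiction.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{T1}}]
Let $S=\max\{1,\|u\|_{L^\infty(\Omega_T)}\}$. Choose $R>0$ so that $\mathfrak MR^p\le1$ and
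\[
B_R(x_0)\times(t_0-S^{2-p}R^p,\,t_0+S^{2-p}R^p)\subset\Omega_T\quad\text{for all }(x_0,t_0)\in\mathrm K .
\]
Then $\hat u(x,t):=S^{-1}u(x_0+Rx,t_0+S^{2-p}R^pt)$ belongs to $\mathfrak J$. Set $w(x,t)=\hat u(\kappa x,\kappa^pt)$ and $r_0=(w(0,0)/\kappa)^{1/\alpha}$. Lemma \ref{iter} and the bound $w\le1$ give
\[
\sup_{Q_r}w\le\max\{r,r_0\}^\alpha\le r^\alpha+\kappa^{-1}w(0,0)\qquad\text{for }0<r\le1 .
\]
This is \eqref{growth} in a neighborhood of $(x_0,t_0)$ of fixed size. Outside it, \eqref{growth} follows from $u\le S$.

If $w(0,0)=0$, then $\nabla w(0,0)=0$, because $w\ge0$ is $C^1$ in space. Otherwise let $r=\min\{r_0,1\}$. The function $r^{-\alpha}w(rx,r^\theta t)$ belongs to $\mathfrak J$, so Lemma \ref{reg} gives
\[
|\nabla w(0,0)|\le Cr^{\alpha-1}\le Cw(0,0)^{1-1/\alpha}.
\]
This proves \eqref{grad}.
\end{proof}

\section{Non-degeneracy and its consequences}\label{S4}

Here $\lambda_0\ge\mathfrak m>0$ and $\theta=\theta(\alpha_0)=(1-q)\alpha_0$. For $p\ge2$ the next lemma is \cite[Theorem 1.1]{dSOS}. Its proof extends to $p<2$ if one uses an additive barrier.

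\begin{lemma}[{\bf Non-degeneracy}]\label{nd}
Let $u\ge0$ be a bounded weak solution of \eqref{eq}, let $z_0\in\overline{\{u>0\}}$ and let $Q_r(z_0)\Subset\Omega_T$. Then $\sup_{\partial_pQ_r^-(z_0)}u\ge\mathfrak c\,r^{\alpha_0}$, where $\mathfrak c=\mathfrak c(N,p,q,\mathfrak m)>0$.
\end{lemma}

\begin{proof}
By continuity we may assume $u(z_0)>0$. Let $\Phi=\mathfrak c\big(|x-x_0|^{\alpha_0}+(t_0-t)^{\frac1{1-q}}\big)$. Since $\Delta_p|x|^{\alpha_0}=C|x|^{q\alpha_0}$, for small $\mathfrak c$ we have
\[
\Delta_p\Phi-\Phi_t\le\Big(C\mathfrak c^{\,p-1-q}+\frac{\mathfrak c^{\,1-q}}{1-q}\Big)\Phi^q\le\mathfrak m\,\Phi^q\quad\text{for }t<t_0 .
\]
If the claim failed, then $u<\Phi$ on $\partial_pQ_r^-(z_0)$. On $\{u>\Phi\}$ we have $\lambda_0u_+^q\ge\mathfrak m\Phi^q$, so testing with $(u-\Phi)_+$ gives $u\le\Phi$ in $Q_r^-(z_0)$. This is impossible, because $\Phi(z_0)=0$.
\end{proof}

\begin{corollary}[{\bf Exact growth and positive density}]
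Let $q<q_*$, let $u$ be as in Lemma \ref{nd} and let $\mathrm K\Subset\Omega_T$. There are $C,\varrho,r_1>0$ such that, for $z_0\in\partial\{u>0\}\cap\mathrm K$ and $r<r_1$,
\[
\mathfrak c\,r^{\alpha_0}\le\sup_{Q_r(z_0)}u\le Cr^{\alpha_0},
\]
and $Q_{2r}(z_0)\cap\{u>0\}$ contains a cylinder $Q_{\varrho r}(z')$. In particular, the free boundary has Lebesgue measure zero.
\end{corollary}

\begin{proof}
The two bounds are Lemma \ref{nd} and Theorem \ref{T1}. Pick $z'\in\overline{Q_r^-(z_0)}$ with $u(z')\ge\mathfrak c\,r^{\alpha_0}$. For $z\in Q_{\varrho r}(z')$, estimate \eqref{growth} centered at $z$ gives $\mathfrak c\,r^{\alpha_0}\le\mathfrak C\big(u(z)+(2\varrho r)^{\alpha_0}\big)$. Hence $u(z)>0$ if $\varrho$ is small. So the free boundary has no density points with respect to the cylinders $Q_r$, for which the Lebesgue density theorem holds.
\end{proof}

\section{Global analysis results}\label{S5}

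\subsection*{The singular range}
We first bound the rate at which a local solution can become extinct. Let $p<2$. Fix $\zeta\in C_c^\infty(B_1)$ with $0\le\zeta\le1$ and $\zeta=1$ on $B_{1/2}$, and put $\eta=\zeta^{2p/(2-p)}$.

\begin{lemma}[{\bf Local extinction rate}]\label{ext}
Let $p<2$, let $v$ solve \eqref{hom} in $Q_1^-$ with $|v|\le K$, and let $H(t)=\int\eta\,v(x,t)^2\,dx$. For every $\sigma\in(1-\frac p2,1)$, the function $H^\sigma$ is Lipschitz on $[-\frac12,0]$, with a constant depending only on $N,p,K,\sigma$.
\end{lemma}

\begin{proof}
Let $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ refer to $L^2(\eta\,dx)$. Set
\[
D(t)=\int\eta|\nabla v|^p\,dx,\qquad b=|\nabla v|^{p-2}\nabla v\cdot\frac{\nabla\eta}\eta\ \text{ on }\{\eta>0\},\qquad I=\langle b,v\rangle .
\]
Both $H$ and $D$ are continuous. The choice of $\eta$ gives $|\nabla\eta|^2/\eta\le C\eta^{2-2/p}$. Since $2-\frac2p<1$, H\"older's inequality yields
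\begin{equation}\label{bI}
\|b\|^2\le CD^{2-2/p},\qquad|I|\le CD^{1-1/p}H^{1/2}.
\end{equation}
Recall that $v_t\in L^2_{\rm loc}$, and note that $\dv(\eta|\nabla v|^{p-2}\nabla v)=\eta(v_t+b)$. Therefore $H$ and $D$ are locally absolutely continuous in $(-1,0)$, and almost everywhere
\begin{equation}\label{HD}
\tfrac12H'=\langle v_t,v\rangle=-(D+I),\qquad D'=-p\langle v_t+b,v_t\rangle .
\end{equation}
To justify the assertions about $D$, use the convexity of $|\xi|^p$. For almost all $t,t'$ it gives
\[
D(t')-D(t)\ge-p\big\langle(v_t+b)(t),\,v(t')-v(t)\big\rangle .
\]
Exchanging $t$ and $t'$ gives an upper bound. The resulting bounds for the difference quotients of $D$ both converge in $L^1_{\rm loc}$ to $-p\langle v_t+b,v_t\rangle$.

Where $H>0$, the Cauchy--Schwarz inequality and \eqref{HD} give
\[
\big\|v_t+\tfrac b2\big\|^2\ge\frac{(D+I/2)^2}H\ge\frac{D(D+I)}H=-\frac{DH'}{2H}.
\]
It follows that
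\[
D'=-p\big\|v_t+\tfrac b2\big\|^2+\frac p4\|b\|^2\le\frac{pDH'}{2H}+CD^{2-2/p}.
\]
So the quotient $F:=D^{2/p}/H$ satisfies $F'\le C_1D/H$.

By \eqref{bI}, $|I|\le D/2$ whenever $F\ge F_0$, for a large constant $F_0$. On an interval where $H>0$ and $F\ge F_0$ we thus have $H'\le-D$, and hence
\[
(F+C_1\log H)'\le0,\qquad(H^{1-p/2})'\le-\big(1-\tfrac p2\big)F_0^{p/2}.
\]
Since $H\le H_0:=K^2|B_1|$, we may enlarge $F_0$ so that every such interval is shorter than $\frac14$.

Let $t\in[-\frac12,0)$ with $H(t)>0$. We claim that
\begin{equation}\label{Flog}
F(t)\le F_0+C_1\log\big(H_0/H(t)\big).
\end{equation}
We may assume $F(t)>F_0$. Let $(t_1,t]$ be the maximal interval on which $H>0$ and $F>F_0$. Then $t_1\ge-\frac34$ and $H(t_1)\ge H(t)>0$, so $F(t_1)=F_0$. The monotonicity of $F+C_1\log H$ now gives \eqref{Flog}.

Finally, \eqref{bI}, \eqref{HD} and \eqref{Flog} give
\[
|H'|\le CH^{p/2}(1+F)^{p/2}\le CH^{1-\sigma}
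\]
almost everywhere in $[-\frac12,0]\cap\{H>0\}$, because $1-\sigma<\frac p2$. Since $H$ is continuous, the lemma follows.
\end{proof}

\begin{theorem}[{\bf Liouville theorem for $p<2$}]\label{Lsing}
Let $\max\{1,\frac{2N}{N+2}\}<p<2$, $\alpha\ge1$ and $T\ge0$. If $v$ solves \eqref{hom} and satisfies \eqref{order} in $\R^N\times(-\infty,T]$, and $v(0,0)=0$, then $v\equiv0$.
\end{theorem}

\begin{proof}
We first show that $v(\cdot,0)\equiv0$. Otherwise $v>0$ on $\overline{B_\rho(y)}\times[-\tau,0]$ for some $y$, $\tau>0$ and $0<\rho<|y|$. Let $r=|x-y|$, $R=2|y|$ and $\phi=(R-r)^k$. For large $k$ there is $c>0$ such that, for $\rho<r<R$,
\[
\Delta_p\phi=k^{p-1}(R-r)^{(k-1)(p-1)-1}\Big[(k-1)(p-1)-(N-1)\frac{R-r}r\Big]\ge c\,\phi .
\]
For small $\mu>0$, the function $\mu(t+\tau)^{1/(2-p)}\phi$ is then a subsolution of \eqref{hom} in $\{\rho<r<R\}\times(-\tau,0]$, and it lies below $v$ on the parabolic boundary. Comparison gives $v(0,0)>0$, a contradiction.

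Now apply Lemma \ref{ext} to $R^{-\alpha}v(Rx,T+R^\theta t)$. These functions are bounded in $Q_1^-$ uniformly in $R\ge1$, and they vanish at time $-TR^{-\theta}$. For fixed $t\le T$ and large $R$ we obtain
\[
\int_{B_{R/2}}v(x,t)^2\,dx\le C|t|^{1/\sigma}R^{\,N+2\alpha-\theta/\sigma}.
\]
As $\sigma\downarrow1-\frac p2$, the exponent of $R$ tends to $N-\frac{2p}{2-p}$, which is negative because $p>\frac{2N}{N+2}$. Fix $\sigma$ for which the exponent is negative, and let $R\to\infty$.
\end{proof}

\subsection*{The degenerate range}
From now on $p>2$. The travelling wave $\big(\frac{p-2}{p-1}(x_1+t)\big)_+^{\frac{p-1}{p-2}}$ shows that $\alpha_*\le\frac{p-1}{p-2}$. We next show that the infimum defining $\alpha_*$ is attained. Write $M_v(R)=\sup_{B_R}v(\cdot,0)$.

\begin{lemma}[{\bf An extremal solution}]\label{extremal}
There is $V\in\A_{\alpha_*}$, non-decreasing in time, with $M_V(1)=1$ and $M_V(R)\le R^{\alpha_*}$ for $R\ge1$.
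\end{lemma}

\begin{proof}
Given $\beta>\alpha_*$, choose $\alpha<\beta$ and $0\not\equiv v\in\A_\alpha$. By Lemma \ref{mono}(ii), $M_v(R)>0$ for large $R$. Since $R^{-\beta}M_v(R)\to0$ as $R\to\infty$, this quotient has a positive maximum on $[1,\infty)$, at some $\rho$. Let $m=M_v(\rho)$. The solution $v_\beta=m^{-1}v(\rho x,\rho^pm^{2-p}t)$ satisfies $v_\beta(0,0)=0$, $M_{v_\beta}(1)=1$ and
\[
0\le v_\beta(x,t)\le v_\beta(x,0)\le\max\{1,|x|\}^\beta .
\]
Let $\beta\downarrow\alpha_*$ and use Lemma \ref{reg}.
\end{proof}

To prove $\alpha_*>p'$ it therefore suffices to show that $\A_{p'}=\{0\}$. Note that $\theta(p')=p'$, so the scaling
\begin{equation}\label{sc}
v\longmapsto R^{-p'}v(Rx,R^{p'}t)
\end{equation}
preserves the size of $v_t$. Let $\mathcal K$ be the set of non-negative solutions of \eqref{hom} in $\R^N\times(-\infty,0]$ with $0\le v_t\le1$. If $v\in\mathcal K$, then $0\le\Delta_pv(\cdot,t)\le1$ for almost every $t$, hence for every $t$ by the continuity of $\nabla v$. By \eqref{harnack},
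\begin{equation}\label{Kbound}
v(x,t)\le v(x,0)\le C_0\big(v(0,0)+|x|^{p'}\big).
\end{equation}

\begin{lemma}[{\bf Improvement away from critical points}]\label{gap}
For $\epsilon,K>0$ there is $\delta=\delta(N,p,\epsilon,K)\in(0,\frac12)$ such that
\[
v\in\mathcal K,\quad v(z)\le K,\quad|\nabla v(z)|\ge\epsilon\qquad\Longrightarrow\qquad v_t(z)\le1-2\delta .
\]
\end{lemma}

\begin{proof}
After a translation, $z=(0,0)$. If the lemma fails, then \eqref{Kbound}, Lemma \ref{reg} and Schauder estimates near the origin produce a limit $v\in\mathcal K$ with $\xi:=\nabla v(0,0)\ne0$ and $v_t(0,0)=1$.

Let $(s,0]$ be the maximal interval on which $\nabla v(0,\cdot)\ne0$. For $s'\in(s,0)$ there is $\rho>0$ such that $\nabla v\ne0$ on $\overline{B_\rho}\times[s',0]$. In this cylinder $1-v_t$ is a non-negative solution of the linearized equation, which is uniformly parabolic with smooth coefficients. It vanishes at $(0,0)$, so $v_t\equiv1$ in the cylinder by the strong maximum principle. Consequently
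\[
\nabla v(0,t)=\xi\quad\text{and}\quad v(0,t)=v(0,0)+t\qquad\text{for }s<t\le0 .
\]
The first identity and the continuity of $\nabla v$ force $s=-\infty$. The second then contradicts $v\ge0$.
\end{proof}

\begin{theorem}[{\bf Liouville theorem at the exponent $p'$}]\label{Ldeg}
If $p>2$, then $\A_{p'}=\{0\}$.
\end{theorem}

\begin{proof}
\textit{Step 1: a strict subsolution where the gradient is small.} Let $w$ be a smooth solution of \eqref{eps}, and set
\[
g=(\varepsilon^2+|\nabla w|^2)^{1/2},\qquad A=g^{p-2}\Big(\mathrm{Id}+(p-2)\frac{\nabla w\otimes\nabla w}{g^2}\Big),\qquad L=\partial_t-\dv(A\nabla\,\cdot\,).
\]
Then $Lw_t=0$ and $Lw_{x_k}=0$. We claim that there is $\epsilon=\epsilon(N,p)>0$, with $\epsilon^{p/2}\le\frac14$, such that
\begin{equation}\label{strict}
L\big(g^{p/2}-|x|^2+t\big)<0\qquad\text{wherever }|x|\le1,\ g\le\epsilon\text{ and }w_t\ge\tfrac12 .
\end{equation}
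Put $X=g^{p-2}|D^2w|$. Since $w_t=\tr(AD^2w)\ge\frac12$, we have $X\ge c>0$. Since $p>2$, the function $\Psi(\xi)=(\varepsilon^2+|\xi|^2)^{p/4}$ satisfies $D^2\Psi(\nabla w)\ge cg^{p/2-2}\,\mathrm{Id}$. Hence
\[
Lg^{p/2}=-\Psi_{kl}A_{ij}w_{ki}w_{lj}\le-cg^{-p/2}X^2 .
\]
On the other hand, for $g\le1$,
\[
L(t-|x|^2)=1+2\dv(Ax)\le C+Cg^{-1}X\le Cg^{-1}X^2 .
\]
All constants depend only on $N$ and $p$. Since $\frac p2>1$, \eqref{strict} follows. Fix this $\epsilon$, and let $\delta$ be given by Lemma \ref{gap} with $K=2C_0$.

\smallskip
\textit{Step 2: normalization.} Let $v\in\A_{p'}$. By Lemma \ref{approx}(i) there are $\varepsilon_n\to0$ and smooth solutions $v^n$ of \eqref{eps}, with $\varepsilon=\varepsilon_n$, such that $|v^n-v|\le\frac1n$ in $B_n\times(-n,0]$. Define
\[
\Lambda:=\sup_{R\ge1}\ \limsup_{n\to\infty}\ \sup_{Q_R^-}v^n_t .
\]
The scalings used below only multiply $\varepsilon_n$ by a fixed factor. For each $R\ge1$ and all large $n$, the image of $v^n$ under \eqref{sc} is bounded in $Q_1^-$ by a constant independent of $R$. So $\Lambda<\infty$, by Lemma \ref{approx}(ii). Together with Lemma \ref{mono}(ii), this gives $0\le v_t\le\Lambda$.

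If $\Lambda=0$, then $v$ is a non-negative $p$-harmonic function with a zero, and $v\equiv0$. Suppose that $\Lambda>0$. Replacing $v$ by $\mu v(x,\mu^{p-2}t)$ with $\mu^{p-1}\Lambda=1$, and likewise $v^n$, we may assume $\Lambda=1$.

Along a subsequence there are points $z_n\to z_0$ with $v^n_t(z_n)\ge1-\frac\delta4$. Translate $v^n$ by $z_n$ and $v$ by $z_0$, and then apply \eqref{sc} with a large fixed $R$. Keeping the same names, we have $v^n\to v$ locally uniformly in $\R^N\times(-\infty,0]$, and
\begin{equation}\label{norm}
v\in\mathcal K,\qquad v(0,0)\le1,\qquad v^n_t(0,0)\ge1-\tfrac\delta4,\qquad\limsup_{n\to\infty}\ \max_{\overline{Q_1^-}}v^n_t\le1 .
\end{equation}

\smallskip
\textit{Step 3: the contradiction.} Let $g_n=(\varepsilon_n^2+|\nabla v^n|^2)^{1/2}$. By Lemma \ref{approx}(ii), $g_n\to|\nabla v|$ locally uniformly. By Schauder estimates, $v^n_t\to v_t$ locally uniformly in $\{\nabla v\ne0\}$. Also $v\le2C_0$ in $\overline{Q_1^-}$, by \eqref{Kbound}. Lemma \ref{gap} therefore gives, for large $n$,
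\begin{equation}\label{away}
v^n_t\le1-\delta\quad\text{on}\quad\overline{Q_1^-}\cap\{g_n\ge\epsilon\}.
\end{equation}
In particular, the compact set $E_n=\overline{Q_1^-}\cap\{g_n\le\epsilon\}$ contains the origin. Let $(x,t)$ be a maximum point over $E_n$ of
\[
Z:=v^n_t+\delta\big(g_n^{p/2}-|x|^2+t\big).
\]
From $Z(x,t)\ge Z(0,0)\ge1-\frac\delta4$ and $g_n^{p/2}\le\frac14$ we get
\[
v^n_t(x,t)\ge1-\tfrac\delta2+\delta(|x|^2-t).
\]
By \eqref{away}, $g_n(x,t)<\epsilon$. On $\partial_pQ_1^-$ the right-hand side is at least $1+\frac\delta2$, so $(x,t)\notin\partial_pQ_1^-$ for large $n$, by \eqref{norm}. Hence $\nabla Z=0$, $D^2Z\le0$ and $Z_t\ge0$ at $(x,t)$. Thus $LZ\ge0$ there, where $L$ is the operator associated with $v^n$. Since $Lv^n_t=0$ and $v^n_t(x,t)\ge\frac12$, this contradicts \eqref{strict}.
\end{proof}

It remains to prove \eqref{explicit}. The exponent in the next lemma is the one found in \cite{BL} for the Cauchy problem. We need a local estimate, so we include a proof. Set
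\[
s_0:=\frac{4p(p-1)}{4(p-1)^2+(N-1)(p-2)^2}\le p'<2 .
\]

\begin{lemma}[{\bf Local Bernstein estimate}]\label{bern}
Let $0<s<s_0$, and let $v$ solve \eqref{hom} in $B_2\times(-2,0]$ with $0<v\le K$. Then $|\nabla v(0,0)|^p\le C(N,p,s,K)\,v(0,0)^s$.
\end{lemma}

\begin{proof}
Let $g=|\nabla v|$, $G=g^p$ and $\zeta=1-|x|^2+t$. It suffices to bound the maximum of $P=\zeta^pGv^{-s}$ over $\{\zeta\ge0,\ t\le0\}$. We may assume that the maximum is positive, so that $v$ is smooth near the maximum point. We compute at that point, with axes chosen so that $\nabla v=ge_1$. Define $A$ and $L$ as in Step 1 above, with $\varepsilon=0$, and put
\[
B=A^{1/2}D^2v\,A^{1/2},\qquad y=\frac Gv,\qquad\omega=\frac v{\zeta g}.
\]
Since $\omega^p=v^{p-s}/P\le C/P$, we may assume $\omega\le1$. Direct computation gives
\begin{gather*}
Lv=-(p-2)\tr B,\qquad LG=-p|B|^2,\\
A^{1/2}\nabla v=\sqrt{(p-1)G}\;e_1,\qquad A^{1/2}\nabla G=p\sqrt{G/(p-1)}\;Be_1 .
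\end{gather*}
Using $L\log h=Lh/h+|A^{1/2}\nabla h|^2/h^2$, we find
\[
G\,L\log(Gv^{-s})=-p|B|^2+\frac{p^2}{p-1}|Be_1|^2+s(p-2)y\tr B-s(p-1)y^2 .
\]
The condition $\nabla\log P=0$ gives $Be_1=\frac{s(p-1)}pye_1+O(\omega y)$. Let $B'=(B_{ij})_{i,j\ge2}$. Since $|B|^2\ge B_{11}^2+|B'|^2$ and $\tr B'\le\sqrt{N-1}\,|B'|$,
\begin{align*}
G\,L\log(Gv^{-s})\le{}&-p|B'|^2+s(p-2)\sqrt{N-1}\,y|B'|\\
&-s(p-1)\Big(1-\frac{s(p-1)}p\Big)y^2+C\omega y^2 .
\end{align*}
The first three terms form a quadratic form in $(|B'|,y)$, which is negative definite precisely when $0<s<s_0$.

For the cutoff, note that $|\nabla A|\le C|B|/g$, $g^{p-1}/\zeta=\omega y$ and $|B|\le C(y+|B'|)$. Note also that $G/\zeta=y^2\zeta^{p-1}v^{2-s}/P$. Hence
\[
G\,L\log\zeta\le\frac G\zeta+C\omega^2y^2+C\omega y|B|\le C(P^{-1}+\omega)(y^2+|B'|^2).
\]
Altogether,
\[
0\le G\,L\log P\le\big(-c+CP^{-1}+CP^{-1/p}\big)(y^2+|B'|^2).
\]
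Since $y>0$, we conclude that $P\le C$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{T2}}]
Part (a) is Theorem \ref{Lsing} if $p<2$, and the strong maximum principle if $p=2$.

Let $p>2$. We have seen that $\alpha_*\le\frac{p-1}{p-2}$. If $\alpha_*\le p'$, the function $V$ of Lemma \ref{extremal} would be a non-zero element of $\A_{p'}$, contrary to Theorem \ref{Ldeg}. So $\alpha_*>p'$.

Finally, let $0<s<s_0$, $1\le\alpha<\frac p{p-s}$ and $v\in\A_\alpha$. Fix $z_0=(x_0,t_0)$ with $t_0\le0$. Lemma \ref{bern} applies to $R^{-\alpha}\big(1+v(x_0+Rx,t_0+R^\theta t)\big)$, with $K$ independent of $R\ge1$. It gives
\[
|\nabla v(z_0)|^p\le C(1+v(z_0))^sR^{\alpha(p-s)-p}\longrightarrow0\quad\text{as }R\to\infty .
\]
Thus $\nabla v\equiv0$, so $v$ is constant by \eqref{hom}, and $v\equiv0$. Therefore $\alpha_*\ge\frac p{p-s_0}$. This means $q_*\ge s_0-1$, which is \eqref{explicit}.
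\end{proof}

\section{Optimality of the estimates}\label{S6}

\begin{proof}[\textbf{Proof of Theorem \ref{T3}(a)}]
Let $V$ be given by Lemma \ref{extremal}, and set $W(x,t)=r^{\alpha_*}V(x/r,t/r^{\theta(\alpha_*)})$. Then $0\le W\le1$ in $\overline{B_1}\times(-\infty,0]$, and $W(y,0)=r^{\alpha_*}$ for some $|y|\le r$. By Lemma \ref{approx}, $W$ is locally Lipschitz. As $t\to-\infty$, $W(\cdot,t)$ decreases locally uniformly to a non-negative $p$-harmonic function that vanishes at the origin, hence to zero.

Let $\epsilon=\frac14r^{\alpha_*}$. Choose $T\ge1$ with $W(\cdot,-T)\le\epsilon$ in $\overline{B_1}$, and put $\lambda_0=\epsilon/T$. Let $u$ solve \eqref{eq} in $B_1\times(-T,1)$ with parabolic boundary values $\big(W(x,\min\{t,0\})-\epsilon\big)_+$. These values vanish initially and are non-decreasing in time. Comparison with constants and with time translates gives $0\le u\le1$ and $u_t\ge0$.

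Since $0\le\Delta_pu-u_t\le\lambda_0$, comparison for \eqref{hom} gives
\[
W-\epsilon-\lambda_0(t+T)\le u\le W\qquad\text{for }-T\le t\le0 .
\]
So $u(0,0)=0$ and $u(y,0)\ge\frac12r^{\alpha_*}$. The segment from $(0,0)$ to $(y,0)$ contains the required free boundary point.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{T3}(b)}]
It is enough to treat $N=1$. Put $m=\frac1{p-1}$ and $k=\frac1{1-m}=\frac{p-1}{p-2}$. Then $\alpha_0>k$ if $q>m$, and $\alpha_0=k$ if $q=m$.

\smallskip
\textit{Case $q>m$.} The solution of
\[
Y'(f)=1+f^qY(f)^{-m},\qquad Y(0)=\epsilon>0,
\]
satisfies $Y\ge f$, hence $1\le Y'\le1+f^{q-m}$. Letting $\epsilon\to0$ along a sequence, we obtain a solution for $f>0$ with $Y\in C^1([0,\infty))$, $Y(0)=0$ and $Y'(0)=1$. Define $f(\xi)$ by $\xi=\int_0^{f(\xi)}Y^{-m}$ for small $\xi>0$, and set $f(\xi)=0$ for $\xi\le0$. Then $f$ and $(f')^{p-1}=Y(f)$ are $C^1$, and
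\[
\big((f')^{p-1}\big)'=f'+f^q .
\]
So $u=f(x+t)$ solves \eqref{eq} with $\lambda_0\equiv1$, and $u_t\ge0$. As $r\downarrow0$ we have $u(r,0)\sim(r/k)^k$, and $k<\alpha_0$.

\smallskip
\textit{Case $q=m$.} We construct a front whose speed diverges slowly at the origin. If $u=(P/k)^k$ with $P>0$ and $P_x>0$, then
\begin{equation}\label{pressure}
\Delta_pu-u_t=\lambda_0u^q,\qquad\text{where}\quad\lambda_0=P_x^p+(p-2)PP_x^{p-2}P_{xx}-P_t .
\end{equation}
We prescribe $x$ as a function of $(P,t)$. Fix a small $\epsilon>0$. For $(P,t)\ne(0,0)$ near the origin, with $P\ge0$, the equation
\[
P^2+\ell^2t^2=e^{-2\ell/\epsilon}
\]
defines a smooth function $\ell(P,t)\ge1$, which tends to $\infty$ at the origin. Let $\rho=e^{-\ell/\epsilon}$, so that $P\le\rho$ and $\ell|t|\le\rho$. With $E=\ell t^2+\rho^2/\epsilon$, implicit differentiation gives $\ell_P=-P/E$, $\ell_t=-\ell^2t/E$ and $|E_P|\le2E/\rho$. Hence
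\[
|\ell_P|\le\frac\epsilon\rho,\qquad|\ell_t|\le\frac{\epsilon\ell}\rho,\qquad|\ell_{PP}|\le\frac{3\epsilon}{\rho^2}.
\]
Let $\Gamma=(1+\ell)^{1/p}$ and $\Xi(P,t,\ell)=(P-\ell t)/\Gamma$, and set $X(P,t)=\Xi(P,t,\ell(P,t))$. We have
\[
\Gamma|\Xi_\ell|\le\frac{C\rho}\ell,\qquad\Gamma|\Xi_{\ell\ell}|\le\frac{C\rho}{\ell^2},\qquad\Gamma|\Xi_{P\ell}|\le\frac C\ell .
\]
The chain rule gives, with constants depending only on $p$,
\[
\Gamma X_P=1+O(\epsilon/\ell),\qquad\Gamma X_t=-\ell+O(\epsilon),\qquad\Gamma PX_{PP}=O(\epsilon/\ell).
\]
Since $|X|\le2\rho$, the function $X$ extends continuously by $X(0,0)=0$. For small $\epsilon$ it is strictly increasing in $P$. Near the origin, define $P(x,t)$ by $x=X(P,t)$ if $x>X(0,t)$, and by $P=0$ otherwise. This function is continuous. Where it is positive,
\[
P_x^p=1+\ell+O(\epsilon),\qquad P_t=\ell+O(\epsilon),\qquad PP_x^{p-2}P_{xx}=-PX_{PP}P_x^{p+1}=O(\epsilon).
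\]
So $P_t>0$ there, and \eqref{pressure} holds with $\lambda_0=1+O(\epsilon)\in[\frac12,\frac32]$. Set $\lambda_0=1$ where $P=0$.

Since $\ell\le\epsilon\log(1/P)$, the quantities $u_t$, $u_x$ and $(u_x^{p-1})_x$ all tend to zero as $P\to0$. Thus $u=(P/k)^k$ is a weak solution across the free boundary. At $t=0$ we have $P=\Gamma x$, so $r^{-k}u(r,0)=(\Gamma/k)^k\to\infty$ as $r\downarrow0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AJ} U. G. Abdulla and R. Jeli, \textit{Evolution of interfaces for the nonlinear parabolic $p$-Laplacian type reaction-diffusion equations}, arXiv:1605.07279.

\bibitem{BL} J.-Ph. Bartier and Ph. Lauren\c cot, \textit{Gradient estimates for a degenerate parabolic equation with gradient absorption and applications}, J. Funct. Anal. 254 (2008), 851--878.

\bibitem{BC} Ph. B\'enilan and M. G. Crandall, \textit{Regularizing effects of homogeneous evolution equations}, in: Contributions to Analysis and Geometry, Johns Hopkins Univ. Press, 1981, 23--39.

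\bibitem{BH} J. G. Berryman and C. J. Holland, \textit{Stability of the separable solution for fast diffusion}, Arch. Rational Mech. Anal. 74 (1980), 379--388.

\bibitem{CW} H. J. Choe and G. S. Weiss, \textit{A semilinear parabolic equation with free boundary}, Indiana Univ. Math. J. 52 (2003), 19--50.

\bibitem{dSOS} J. V. da Silva, P. Ochoa and A. Silva, \textit{Regularity for degenerate evolution equations with strong absorption}, J. Differential Equations 264 (2018), 7270--7293; arXiv:2005.06451.

\bibitem{DB} E. DiBenedetto, \textit{Degenerate Parabolic Equations}, Springer, 1993.

\bibitem{DPZZ} H. Dong, F. Peng, Y. R.-Y. Zhang and Y. Zhou, \textit{Hessian estimates for equations involving $p$-Laplacian via a fundamental inequality}, Adv. Math. 370 (2020), 107212.

\bibitem{GV} O. Gil and J. L. V\'azquez, \textit{Focusing solutions for the $p$-Laplacian evolution equation}, Adv. Differential Equations 2 (1997), 183--202.

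\bibitem{IJS} C. Imbert, T. Jin and L. Silvestre, \textit{H\"older gradient estimates for a class of singular or degenerate parabolic equations}, Adv. Nonlinear Anal. 8 (2019), 845--867.

\bibitem{JLM} P. Juutinen, P. Lindqvist and J. J. Manfredi, \textit{On the equivalence of viscosity solutions and weak solutions for a quasi-linear equation}, SIAM J. Math. Anal. 33 (2001), 699--717.

\bibitem{KU} S. Kim and J. M. Urbano, \textit{On the fully nonlinear degenerate parabolic quenching problem}, arXiv:2611.27774.

\bibitem{LLYZ} S.-C. Lee, Y. Lian, H. Yun and K. Zhang, \textit{Time derivative estimates for parabolic $p$-Laplace equations and applications to optimal regularity}, arXiv:2503.04384.

\bibitem{L} J.-L. Lions, \textit{Quelques m\'ethodes de r\'esolution des probl\`emes aux limites non lin\'eaires}, Dunod, 1969.

\bibitem{M} M. Misawa, \textit{Local H\"older regularity of gradients for evolutional $p$-Laplacian systems}, Ann. Mat. Pura Appl. 181 (2002), 389--405.

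\bibitem{Se} J. Serrin, \textit{Local behavior of solutions of quasi-linear equations}, Acta Math. 111 (1964), 247--302.

\bibitem{Sh} H. Shahgholian, \textit{Analysis of the free boundary for the $p$-parabolic variational problem $(p\ge2)$}, Rev. Mat. Iberoamericana 19 (2003), 797--812.

\bibitem{SS} J. Sun and P. S\"urig, \textit{Parabolic frequency for doubly nonlinear equations on manifolds}, arXiv:2603.24229.

\bibitem{WSJ} J. Wang, J. V. da Silva and F. Jiang, \textit{Regularity for fully nonlinear degenerate parabolic equations with strong absorption}, arXiv:2512.08196.

\bibitem{Z} E. Zani, \textit{Phragm\'en--Lindel\"of theorems for parabolic equations of $p$-Laplacian-type}, arXiv:2611.14392.

\end{thebibliography}

\end{document}
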